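\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\cal A}}

\begin{document}

\title{From LZ to AMS and back, through any number of mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin-independent signal in direct detection is expected to imply dark matter annihilation into hadrons, and hence an anti-proton limit on the boost factor. For a fermion of mass $m$, the usual two-body argument fails for interfering vector mediators, for scalar mediators, and for inelastic scattering. We show that a light vector boson, of the kind that produces a Sommerfeld boost, repairs all three failures. A light scalar repairs the first. Radiating the boson scans the mediator amplitude all the way to the direct detection point, which bounds the hadronic rate from below for arbitrary mediator couplings. For $N$ mediators heavier than $\sqrt2\,m$ we find the optimal bound in closed form, and it falls only as $N^{-4}$. For unlimited $N$ it falls as the inverse fourth power of the logarithm of the tuning, and this power is optimal.
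\end{abstract}

\maketitle

\noindent{\bf Introduction --} If dark matter (DM) is a weakly interacting massive particle, it may be seen both through nuclear recoils underground and through annihilation in the halo. Crossing symmetry relates the two processes, so a signal in one search should have consequences for the other.

Two kinds of anomaly have given this question weight. The PAMELA positron excess \cite{PAMELA} called for a large boost of the annihilation rate, which a light force carrier supplies through the Sommerfeld effect \cite{Hisano,AH}. More recently LZ, whose limit on elastic scattering is a few times $10^{-47}\,{\rm cm}^2$ at 1~TeV \cite{LZ24}, reported one recoil at 248~keV with a global significance of $2.6\sigma$ \cite{LZ26}. Inelastic scattering \cite{TSW} could account for that event \cite{Chattaraj}. Meanwhile the AMS-02 anti-proton data limit annihilation into quarks \cite{Stefanuto}.

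Cao, Low and Shaughnessy \cite{CLS} converted the DM-nucleon cross section $\sigma_0$ into an annihilation cross section $\sigma_{an}v$, and used anti-protons to bound the boost factor $B$. Their formulas apply to a vector contact operator or to a single $Z'$. Later studies treated other operators and flavor structures \cite{KSS,KM}, and confronted a signal with thermal freeze-out in a one-mediator model \cite{Blennow}. Such relations are fragile \cite{PST}. Several mediators can interfere destructively in the halo \cite{Rizzo}, a scalar mediator gives no $s$-wave annihilation into quark pairs, and inelastic DM needs a surviving excited state \cite{DiMauro}. Closest to the present work, Bell {\it et al.}\ \cite{Bell} showed for contact operators that dark initial-state radiation lifts $p$-wave and helicity suppression, as electroweak radiation does \cite{Ciafaloni}. We know of no lower bound on the halo rate, in terms of $\sigma_0$, that survives arbitrary interference among mediators.

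In this letter we derive one. It covers a Dirac or pseudo-Dirac fermion and any number of color-singlet mediators, with couplings of any sign and flavor structure. The mechanism is the analogue of radiative return at $e^+e^-$ colliders \cite{BKM}. We work at tree level in the mediator couplings, and at leading order in the velocity and in the carrier's fine structure constant $\alpha$. The $s$-wave Sommerfeld factor is included in $B$.

\medskip
\noindent{\bf Kinematics of the Crossed Channels --} Let $Q$ be the momentum carried by the mediators, and define
\be
t=Q^2,\qquad \tau=t/4m^2 .
\ee
Scattering probes $\tau\simeq0$, and $\chi\bar\chi\to q\bar q$ probes $\tau\simeq1$. Now let a pair at rest, each particle with momentum $p$, first radiate a carrier of momentum $k$ and energy $\omega$. A Sommerfeld effect requires a carrier mass $\lesssim\alpha m$, which we neglect. Then $Q=2p-k$ and
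\be
\tau=1-\omega/m,\qquad Q^0=m(1+\tau).
\label{eq:kin}
\ee
This process covers the whole interval $0<\tau<1$, and the quarks always take at least half of the energy.

The mediators are vectors $Z'_i$ with interactions
\be
\sum_i Z'_{i\mu}\Big(g_i\,\bar\chi\gamma^\mu\chi+\sum_q h_i^q\,\bar q\gamma^\mu q\Big),
\ee
or scalars coupled in the same way to $\bar\chi\chi$ and $\bar qq$. Their masses $M_i$ lie well above the hadronic scale. They enter through
\be
G_q(t)=\sum_i\frac{g_ih_i^q}{M_i^2-t},\qquad f(t)=\sum_q n_qG_q(t),
\ee
where $n_q$ is the matrix element of the quark bilinear per nucleon. For vectors $n_u=1+Z/A$, $n_d=2-Z/A$, and the others vanish. With $\mu$ the DM-nucleon reduced mass,
\be
\sigma_0=\mu^2|f(0)|^2/\pi .
\label{eq:s0}
\ee
We may treat the two mediator spins separately. Their interference in scattering cancels between $\chi$ and $\bar\chi$ in a symmetric halo, and in annihilation they produce different quark helicities.

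For $N$ mediators the normalized amplitude is
\be
F(\tau)\equiv\frac{f(4m^2\tau)}{f(0)}=\frac{P(\tau)}{\prod_{i=1}^N(1-\tau/\tau_i)},
\label{eq:F}
\ee
where $\tau_i=M_i^2/4m^2$ and $P$ is a polynomial of degree at most $N-1$ with $P(0)=1$. By Cramer's rule this form persists with Breit--Wigner widths and mixing, with $P$ and $\tau_i$ complex. We define the lightest mass $M_0$ by $\tau_0=M_0^2/4m^2=\min_i{\rm Re}\,\tau_i$.

Two mediators already defeat the two-body argument. The amplitude
\be
F=\frac{4}{1-\tau/3}-\frac{3}{1-\tau/2}
\label{eq:ex}
\ee
has $F(0)=1$ and $F(1)=0$, so the two-body rate is suppressed by $v^4\sim10^{-12}$. We will show that $F$ cannot be so small on the whole interval.

\medskip
\noindent{\bf Dynamics of the Crossed Channels --} The carrier is a vector with coupling $g_VV_\mu\bar\chi\gamma^\mu\chi$ or a scalar with coupling $y\phi\bar\chi\chi$, and $\alpha=g_V^2/4\pi$ or $y^2/4\pi$. It does not couple to quarks. It does not couple to the mediators either, except where stated. For several carriers the values of $\alpha$ add. Quarks are massless for now.

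We begin with vector mediators and write the amplitude as $G_q\,\A^\mu\,\bar u_q\gamma_\mu v_q$. Summing the quark tensor over spin, color and two-body phase space gives $(Q_\mu Q_\nu-tg_{\mu\nu})/2\pi$. We therefore define
\be
|\A|^2=\sum\A^\mu\A^{\nu*}\,(Q_\mu Q_\nu/t-g_{\mu\nu}),
\ee
summed over DM spins and carrier polarizations. For a pair at rest we use the standard projectors \cite{KKS}
\be
u\bar v\to\frac{(\slashed p+m)\gamma_5}{\sqrt2},\qquad
u\bar v\to\frac{(\slashed p+m)\slashed\epsilon}{\sqrt2}
\ee
for the spin singlet and the spin triplet.

Without radiation only the triplet contributes. It gives $\A^\mu=2\sqrt2\,m\epsilon^\mu$ and $|\A|^2=24m^2$, so that for each flavor
\be
\sigma v=\frac{|\A|^2}{16m^2}\,\frac{t\,|G_q|^2}{2\pi}=\frac{3m^2}{\pi}|G_q(4m^2)|^2 .
\label{eq:two}
\ee
With radiation the middle expression is multiplied by the carrier phase space $\omega\,d\omega/4\pi^2$, and
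\be
\frac{d\sigma v}{d\tau}=\frac{3m^2}{\pi}|G_q(t)|^2\,\tau(1-\tau)\,\frac{|\A|^2}{96\pi^2}.
\label{eq:three}
\ee

For a vector carrier, choose the polarization $\eta$ with $\eta\cdot p=0$. The Dirac equation reduces the two emission diagrams to
\be
\A^\mu=\frac{g_V}{2p\cdot k}\,\bar v\,(\gamma^\mu\slashed k\slashed\eta-\slashed\eta\slashed k\gamma^\mu)\,u .
\ee
The bracket is an axial current, so only the singlet contributes. Dropping overall phases from here on,
\be
\A^\mu=\frac{2\sqrt2\,g_V}{p\cdot k}\,\varepsilon^{\mu\nu\rho\sigma}k_\nu\eta_\rho p_\sigma,\qquad |\A|^2=16g_V^2 .
\label{eq:AV}
\ee
As a check, this amplitude reproduces $\sigma v=\pi\alpha^2/m^2$ for $\chi\bar\chi\to VV$.

For a scalar carrier the bracket is replaced by $4m\gamma^\mu+[\slashed k,\gamma^\mu]$. Only the triplet contributes, with
\be
\A^\mu=\frac{2\sqrt2\,y}{p\cdot k}\left[(2m^2-p\cdot k)\epsilon^\mu+(k\cdot\epsilon)p^\mu\right].
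\ee
In the rest frame of $Q$ its transverse and longitudinal components are $\A_T=c(1+\tau)$ and $\A_L=2c\sqrt\tau$, where $c=2\sqrt2y/(1-\tau)$. Hence
\be
|\A|^2=2\A_T^2+\A_L^2=16y^2\,\frac{1+4\tau+\tau^2}{(1-\tau)^2}\ge16y^2 .
\label{eq:AS}
\ee
The soft singularity at $\tau=1$ combines with the virtual correction into an $O(\alpha)$ rescaling of Eq.~(\ref{eq:two}).

If $\phi$ is a dark Higgs boson with $\phi Z'_iZ'_j$ vertices, $\A^\mu$ acquires an unknown term $X_q(t)\epsilon^\mu$. This shifts $\A_T$ by $X_q$ and $\A_L$ by $\gamma_QX_q$, where $\gamma_Q=(1+\tau)/(2\sqrt\tau)$. The combination $\A_L-\gamma_Q\A_T$ is unchanged, and the Cauchy--Schwarz inequality gives
\begin{align}
|\A|^2&\ge\frac{|\A_L-\gamma_Q\A_T|^2}{1+\gamma_Q^2/2}=\frac{16y^2(1-\tau)^2}{1+10\tau+\tau^2}\nonumber\\
&\ge16y^2(1-\tau)^{12}.
\label{eq:AH}
\end{align}

Next take scalar mediators with a vector carrier, a channel known to be $s$-wave \cite{Bell}. The triplet gives
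\be
\A=\frac{g_V}{p\cdot k}\,\bar v\,\slashed\eta\slashed k\,u=2\sqrt2\,g_V\,\eta\cdot\epsilon ,
\ee
so again $\sum|\A|^2=16g_V^2$. The quark factor $t/2\pi$ becomes $3t/4\pi$, which multiplies Eq.~(\ref{eq:three}) by $3/2$.

Finally take pseudo-Dirac DM, with vector mediators, a vector carrier and a splitting much smaller than $m$. Let only the ground state $|\chi_1\rangle=(|\chi\rangle+|\bar\chi\rangle)/\sqrt2$ be populated. Eq.~(\ref{eq:s0}) is then the usual reference cross section for inelastic scattering. Two identical fermions in an $s$-wave form a singlet, so Eq.~(\ref{eq:two}) is absent. Their radiative amplitude is half the sum of the $\chi\bar\chi$ and $\bar\chi\chi$ amplitudes, which are equal in the singlet. Thus Eq.~(\ref{eq:AV}) holds unchanged.

Axial or pseudoscalar mediator couplings can only add to these rates. On the quark side their interference vanishes after angular integration. On the DM side an extra $\gamma_5$ exchanges the roles of singlet and triplet for vector mediators, and selects $\epsilon\perp\eta$ for scalar mediators. Other final states, such as $Z'Z'$, also only add.

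We now sum over flavors using $\sum_q|G_q|^2\ge|f|^2/\sum_qn_q^2$, and eliminate $f(0)$ with Eq.~(\ref{eq:s0}). The hadronic rate obeys
\begin{gather}
\sigma_{an}v\ge B\,\sigma_*\,R,\qquad \sigma_*=\kappa\,\frac{m^2}{\mu^2}\,\sigma_0,\label{eq:master}\\
R=\theta\,|F(1)|^2+a\,\|F\|^2,\qquad a=\frac{2\alpha}{3\pi},\label{eq:R}\\
\|F\|^2=\int_0^1d\tau\,\tau(1-\tau)^\nu|F(\tau)|^2 .\label{eq:norm}
\end{gather}
Here $\theta=1$ for Dirac DM with vector mediators, and $\theta=0$ for scalar mediators or pseudo-Dirac DM. The exponent is $\nu=1$, except that for a dark Higgs carrier we use $\nu=13$ and $\theta=0$.

The flavor factor is $\kappa=3/\sum n_q^2$ for vectors, which is $0.66$ for xenon, and $\kappa=9/(2\sum n_q^2)$ for scalars. If the flavor pattern is known the sum can be done exactly. Universal vector couplings to $n_f$ flavors give $\kappa=n_f/3$. Scalar couplings proportional to $m_q$ give, from the top quark alone,
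\be
\kappa=\frac92\Big(\frac{m_t}{f_Nm_N}\Big)^2,\qquad f_N\equiv\sum_q\frac{n_qm_q}{m_N}\simeq0.3 .
\label{eq:ktop}
\ee

It remains to minimize $R$. We use the reproducing kernel of the Jacobi weight, a classical tool \cite{Szego}. Define the polynomial of degree $n-1$
\be
J_n=\frac{C_n}{\tau^2(1-\tau)^\nu}\frac{d^{n-1}}{d\tau^{n-1}}\left[\tau^{n+1}(1-\tau)^{n+\nu-1}\right],
\ee
with $C_n=(n+\nu)(n+\nu+1)/(n-1)!$. Let $\langle\cdot,\cdot\rangle$ be the inner product belonging to Eq.~(\ref{eq:norm}). For smooth $F$, integrating by parts $n-1$ times produces no boundary terms and gives
\be
\langle J_n,F\rangle=C_n\!\int_0^1\!\tau^{n+1}(1-\tau)^{n+\nu-1}\Big(\!-\frac{d}{d\tau}\Big)^{n-1}\frac F\tau\,d\tau .
\label{eq:parts}
\ee
For a polynomial $P$ of degree below $n$, only the term $P(0)/\tau$ survives the derivatives, and $\langle J_n,P\rangle=P(0)$. In particular
\be
K_n\equiv\|J_n\|^2=J_n(0)=\tfrac12n(n+1)(n+\nu)(n+\nu+1).
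\label{eq:K}
\ee
The Cauchy--Schwarz inequality then gives
\be
\|P\|^2\ge|P(0)|^2/K_n,
\label{eq:chr}
\ee
with equality for $P\propto J_n$.

Consider first heavy mediators, $M_0\ge\sqrt2\,m$. Since $|\tau_i-\tau|^2=|\tau_i|^2-\tau(2\,{\rm Re}\,\tau_i-\tau)$, Eq.~(\ref{eq:F}) implies
\be
|F(\tau)|\ge|P(\tau)|\qquad{\rm for}\quad0\le\tau\le2\tau_0 .
\label{eq:FP}
\ee
This range contains $[0,1]$, so we may replace $F$ by $P$. For $\theta=0$, Eq.~(\ref{eq:chr}) gives $R\ge a/K_N$.

For $\theta=1$ and $\nu=1$ the weight is symmetric, so $\tilde J(\tau)=J_N(1-\tau)$ reproduces $P(1)$. For any real $\lambda$ we have $1=\langle J_N-\lambda\tilde J,P\rangle+\lambda P(1)$, and therefore
\be
1\le\Big[\frac{K_N(1+\lambda^2)-2\lambda L_N}{a}+\lambda^2\Big]\Big[a\|P\|^2+|P(1)|^2\Big],
\ee
where $L_N=J_N(1)=(-1)^{N-1}N(N+1)(N+2)$. Choosing $\lambda=L_N/(K_N+a)$ yields
\be
R\ge R_N=\frac{a\,(K_N+a)}{K_N(K_N+a)-L_N^2},
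\label{eq:RN}
\ee
with equality for $P\propto J_N-\lambda\tilde J$.

For a vector carrier neither $R_N$ nor $a/K_N$ can be raised at tree level. Insert the extremal $P$ in Eq.~(\ref{eq:F}) with distinct real $\tau_i$. Partial fractions then determine real couplings, and $F\to P$ uniformly on $[0,1]$ as $\tau_i\to\infty$. Taking $h_i^q\propto n_q$, with no $\gamma_5$ couplings, saturates the other inequalities.

Consider next light mediators. For any $0<b\le1$ we have $1-\tau\ge1-\tau/b$. Restricting the integral to $[0,b]$ and rescaling gives
\be
\|F\|^2\ge b^2\,\|F(b\,\cdot)\|^2 .
\label{eq:scale}
\ee
Together with Eqs.~(\ref{eq:chr}) and (\ref{eq:FP}), this proves for any $M_0$ that
\be
R\ge\frac{a\,b^2}{K_N},\qquad b=\min\Big(1,\frac{M_0^2}{2m^2}\Big).
\label{eq:light}
\ee

Lastly we remove the limit on $N$, taking $\nu=1$. Write
\be
F=\sum_i\frac{\rho_i}{1-\tau/\tau_i},\qquad\sum_i\rho_i=1,\qquad\Delta=\sum_i|\rho_i| .
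\ee
The sum may be infinite or an integral, and $\Delta$ measures the cancellation among mediators in the scattering amplitude. Choose any $b\le1$ with $T\equiv\tau_0/b>1$. Each pole $\tau'=\tau_i/b$ of $F(b\tau)$ contributes $\rho_i[1/\tau+1/(\tau'-\tau)]$ to $F(b\tau)/\tau$. By Eq.~(\ref{eq:parts}) it contributes $\rho_i(1+E_i)$ to $\langle J_n,F(b\,\cdot)\rangle$, where
\be
E_i=(-1)^{n-1}(n+1)(n+2)\int_0^1\tau\Big[\frac{\tau(1-\tau)}{\tau'-\tau}\Big]^nd\tau .
\ee
Now $|\tau'-\tau|\ge T-\tau$, and the maximum of $\tau(1-\tau)/(T-\tau)$ on $[0,1]$ is $z=(\sqrt T-\sqrt{T-1})^2<1$. Hence $|E_i|\le(n+1)(n+2)z^n/2$. The Cauchy--Schwarz inequality gives
\be
R\ge\frac{a\,b^2}{K_n}\Big[1-\tfrac12(n+1)(n+2)\,\Delta\,z^n\Big]^2
\label{eq:Delta}
\ee
for every $n$ that makes the bracket positive. At large $\Delta$ one can take $n$ asymptotic to $\ln\Delta/\ln(1/z)$, so the bound decreases only as $\alpha/(\ln\Delta)^4$.

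This power is optimal. Put $T'=\max(2,\tau_0)$ and $\tau_j=T'(1+j/2n)$, and consider
\be
F=\frac{J_n(\tau)}{K_n}\,\frac{(1-\tau)^n}{\prod_{j=1}^{2n}(1-\tau/\tau_j)} .
\ee
The second factor vanishes at $\tau=1$. It is at most one on $[0,1]$, because $(1-\tau/2)^2\ge1-\tau$. Thus $R\le a/K_n\le2a/n^4$. Each $\rho_i$ equals $J_n(\tau_i)(1-\tau_i)^n/K_n$, which grows at most exponentially in $n$, divided by a product of modulus
\be
\prod_{j\ne i}\Big|1-\frac{\tau_i}{\tau_j}\Big|\ge\frac{(i-1)!\,(2n-i)!}{(4n)^{2n-1}}\ge\frac{(2n-1)!}{(8n)^{2n-1}} .
\ee
The right side decreases only exponentially, so $\ln\Delta=O(n)$, as required.

\medskip
\noindent{\bf The Result --} Suppose that direct detection measures $\sigma_0$, and that the mediators are heavier than $\sqrt2\,m$. For Dirac DM with $N\ge2$ vector mediators, Eq.~(\ref{eq:RN}) at leading order in $\alpha$ reads
\be
\boxed{\;\sigma_{an}v\ge\frac{4\alpha\,B\,\sigma_*}{3\pi\,(N-1)N(N+2)(N+3)}\;}
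\label{eq:main1}
\ee
For $N\ge1$ scalar mediators, or for pseudo-Dirac DM, a vector carrier gives
\be
\boxed{\;\sigma_{an}v\ge\frac{4\alpha\,B\,\sigma_*}{3\pi\,N(N+1)^2(N+2)}\;}
\label{eq:main2}
\ee
The two-body argument guarantees no $s$-wave rate in any of these cases. Table~\ref{tab} lists the first few values. Eqs.~(\ref{eq:light}) and (\ref{eq:Delta}) extend the result to lighter mediators and to unlimited $N$. For a dark Higgs carrier, Eq.~(\ref{eq:light}) holds with $\nu=13$.

\begin{table}[t]
\begin{tabular}{l|cccc}
$N$&1&2&3&4\\ \hline
$\theta=1$&$1$&$\alpha/30\pi$&$\alpha/135\pi$&$\alpha/378\pi$\\
$\theta=0$&$\alpha/9\pi$&$\alpha/54\pi$&$\alpha/180\pi$&$\alpha/450\pi$
\end{tabular}
\caption{The optimal lower bound on $\sigma_{an}v/B\sigma_*$ at leading order, for a vector carrier and $M_0\ge\sqrt2\,m$. Only the upper left entry follows from two-body crossing.\label{tab}}
\end{table}

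For one $Z'$ with $r=M/m$, the two-body term is $|F(1)|^2=r^4/(4-r^2)^2$. We then recover Eqs.~(8) and (11) of Ref.~\cite{CLS}, multiplied by four. The factor arises because that work uses $4/\pi$ in Eq.~(\ref{eq:s0}) in place of the standard Dirac value $1/\pi$. If $M<2m$ and the width $\Gamma$ is small, the pole adds $(2\alpha/3)\tau_0^2(1-\tau_0)M/\Gamma$ to $R$. This exceeds the two-body term once $\Gamma/M<(2\alpha/3)(1-\tau_0)^3$.

Perturbativity alone limits the tuning. Let $h_i=\sum_qn_qh_i^q$, and suppose that $\sum g_i^2$ and $\sum h_i^2$ are at most $4\pi$. For narrow mediators this gives $\Delta\le4\pi/(M_0^2|f(0)|)$. With $m=1$~TeV, $M_0=4$~TeV and $\sigma_0=10^{-47}\,{\rm cm}^2$ we find $\Delta\le2600$. Eq.~(\ref{eq:Delta}) with $b=1$ and $n=5$ then gives $R\ge2.7\times10^{-4}\alpha$, however many mediators there are.

Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) do not rely on quark pairs too light to yield anti-protons. The orthonormal polynomials of the weight $\tau(1-\tau)$ are largest in modulus at the endpoints (Theorem 7.32.1 of Ref.~\cite{Szego}). Expanding $P$ in them gives $|P(\tau)|^2\le K_N\|P\|^2$ on $[0,1]$. Discarding $\tau<\tau_c$ therefore weakens the bounds by a fraction of at most $K_N\tau_c^2/2$. For $m=1$~TeV, $N\le4$ and a cut at $\sqrt t=200$~GeV, this is at most $1.5\%$. Similarly, a quark mass multiplies the integrand by at least $1-3m_q^2/(2m^2\tau)$, and costs a fraction of at most $3K_Nm_q^2/4m^2$.

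Now suppose that the data cap the DM anti-proton flux in some energy bin. Let $(\sigma v)_{lim}$ be the cross section at which self-conjugate DM, annihilating into a reference quark pair, reaches the cap. Let $Y$ be the smallest flux per annihilation relative to that reference, over flavors and over $\tau_c\le\tau\le1$. Up to the fractions just bounded,
\be
B\le\frac{B_1}{R},\qquad B_1=\frac{\xi\,(\sigma v)_{lim}}{Y\sigma_*},
\label{eq:B}
\ee
where $\xi=2$ for Dirac and $\xi=1$ for pseudo-Dirac DM. Any of our lower bounds may be inserted for $R$.

A Sommerfeld boost cannot evade this limit through a small $\alpha$. For Dirac DM the radial wave function obeys $u''+Uu=0$ with $u(0)=0$ and $u'(0)=1$. For any sum of attractive Yukawa potentials, $U(r)$ decreases to $p_r^2$, where $p_r=mv/2$, and $U\le p_r^2+\alpha m/r$. The Sommerfeld factor is $S=1/(p_ru_\infty)^2$, with $u_\infty$ the asymptotic amplitude. Following Sonin's method \cite{Szego}, set $W=u^2+u'^2/U$. Then $W'=-U'u'^2/U^2\ge0$, so $u_\infty\ge|u(r)|$ for all $r$. Up to its first positive zero $u$ is concave, so $u\le r$. Integrating the wave equation twice then gives
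\be
u\ge r-\tfrac12\alpha m\,r^2-\tfrac16p_r^2\,r^3 .
\ee
The right side is at least $r/2$ for $r\le1/(p_r+\alpha m)$. Hence, on or off resonance,
\be
S\le4\,(1+2\alpha/v)^2 .
\ee
By Minkowski's inequality the halo average $\bar S$ requires $\alpha\ge\bar v(\sqrt{\bar S}-2)/4$, where $\bar v=\langle v^{-2}\rangle^{-1/2}$. Using $B\ge\bar S$ with Eqs.~(\ref{eq:light}) and (\ref{eq:B}) gives
\be
\bar S\,\big(\sqrt{\bar S}-2\big)\le\frac{6\pi K_N\,B_1}{b^2\,\bar v},
\ee
in which no dark sector coupling appears.

Two examples show the size of the effect. Both have a vector carrier and one mediator heavier than $\sqrt2\,m$. For elastic scattering through a scalar with couplings proportional to $m_q$, Eq.~(\ref{eq:ktop}) with a running mass $m_t=150$~GeV gives
\be
\frac{\sigma_{an}v}{B}\gtrsim4\times10^{-28}\,\frac{{\rm cm}^3}{\rm s}\Big[\frac{\alpha}{0.03}\Big]\Big[\frac{\sigma_0}{10^{-47}\,{\rm cm}^2}\Big]\Big[\frac{m}{\rm TeV}\Big]^2
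\ee
for $m\ge1$~TeV, including the top threshold. For inelastic scattering on xenon with any flavor structure, and with no excited DM in the halo,
\be
\frac{\sigma_{an}v}{B}\gtrsim2.4\times10^{-28}\,\frac{{\rm cm}^3}{\rm s}\Big[\frac{\alpha}{0.03}\Big]\Big[\frac{\sigma_0}{10^{-41}\,{\rm cm}^2}\Big]\Big[\frac{m}{\rm TeV}\Big]^2 .
\ee
A reference sensitivity $(\sigma v)_{lim}/Y=10^{-25}\,{\rm cm^3/s}$ would give $B\lesssim500$ and $B\lesssim400$ at these benchmarks. Both are comparable to the Coulomb enhancement $2\pi\alpha/v\simeq200$. These figures are illustrations, since we have not fitted the LZ or AMS-02 data or computed $Y$, which needs fragmentation and propagation. For elastic vector exchange at $\sigma_0=10^{-47}\,{\rm cm}^2$ the same sensitivity gives $B_1\sim10^6$, so in that case even one mediator leaves realistic boosts unconstrained.

In summary, two-body crossing does not by itself tie a nuclear recoil signal to hadronic annihilation, but radiation of a light force carrier does. Interference among mediators weakens the connection only by a power of their number, or of the logarithm of their tuning. Without a carrier, Eq.~(\ref{eq:ex}) shows that no such $s$-wave bound exists. Colored mediators, non-Abelian carriers, and scalar mediators with only a scalar carrier remain open.

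\begin{thebibliography}{99}
\bibitem{PAMELA} O.~Adriani {\it et al.} (PAMELA), arXiv:0810.4995.
\bibitem{Hisano} J.~Hisano, S.~Matsumoto, M.~M.~Nojiri and O.~Saito, hep-ph/0412403.
\bibitem{AH} N.~Arkani-Hamed, D.~P.~Finkbeiner, T.~R.~Slatyer and N.~Weiner, arXiv:0810.0713.
\bibitem{LZ24} LZ Collaboration, arXiv:2410.17036.
\bibitem{LZ26} LZ Collaboration, arXiv:2609.02823.
\bibitem{TSW} D.~Tucker-Smith and N.~Weiner, hep-ph/0101138.
\bibitem{Chattaraj} A.~Chattaraj, A.~Majumdar, D.~K.~Papoulias and R.~Srivastava, arXiv:2612.13677.
\bibitem{Stefanuto} L.~Stefanuto {\it et al.}, arXiv:2605.08338.
\bibitem{CLS} Q.-H.~Cao, I.~Low and G.~Shaughnessy, arXiv:0912.4510.
\bibitem{KSS} J.~Kumar, D.~Sanford and L.~E.~Strigari, arXiv:1112.4849.
\bibitem{KM} J.~Kumar and D.~Marfatia, arXiv:1305.1611.
\bibitem{Blennow} M.~Blennow, J.~Herrero-Garcia, T.~Schwetz and S.~Vogl, arXiv:1505.05710.
\bibitem{PST} S.~Profumo, W.~Shepherd and T.~M.~P.~Tait, arXiv:1307.6277.
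\bibitem{Rizzo} T.~G.~Rizzo, arXiv:2102.03647.
\bibitem{DiMauro} M.~Di~Mauro, arXiv:2609.02608.
\bibitem{Bell} N.~F.~Bell, Y.~Cai, J.~B.~Dent, R.~K.~Leane and T.~J.~Weiler, arXiv:1705.01105.
\bibitem{Ciafaloni} P.~Ciafaloni {\it et al.}, arXiv:1107.4453.
\bibitem{BKM} S.~Binner, J.~H.~K\"uhn and K.~Melnikov, Phys.\ Lett.\ B {\bf 459}, 279 (1999).
\bibitem{KKS} J.~H.~K\"uhn, J.~Kaplan and E.~G.~O.~Safiani, Nucl.\ Phys.\ B {\bf 157}, 125 (1979).
\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.\ (American Mathematical Society, 1975), Secs.~3.1, 7.31 and 7.32.
\end{thebibliography}

\end{document}
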